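\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\oD}{\overline{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The scope of the boundedness-by-entropy principle]{The scope of the
boundedness-by-entropy principle: \\ existence and nonexistence for degenerate
cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The boundedness-by-entropy principle yields global bounded weak solutions to
cross-diffusion systems whose entropy dissipation dominates the gradient of a power of
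each unknown. Here, this coercivity assumption is replaced by a qualitative condition on
the sets along which the dissipation gives no control. The resulting existence theorem
prescribes neither the rate nor the rank of the degeneracy. It applies to singular
entropies, to mobilities vanishing on a face of the state space, and to a large class of
two-species gradient flows. Furthermore, it is shown that an entropy structure alone does
not imply existence: there is a one-dimensional system with a smooth, symmetric, positive
semi-definite mobility and without reactions which has no weak solution on any time
interval. Variants of this example show that none of the three parts of the new condition
can be omitted.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{sec.intro}

In mixtures of gases, ions, or cells which share a limited volume, the gradient of each
component drives a flux of the others, and the motion may stop where a component is absent
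or the volume is full. The resulting parabolic systems are strongly coupled and degenerate.
We consider them in the form
\begin{align}
  & \pa_t u-\diver(A(u)\na u)=f(u)\quad\mbox{in }\Omega,\ t>0, \label{1.eq} \\
  & (A(u)\na u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\qquad u(0)=u^0\quad\mbox{in }\Omega,
  \label{1.bic}
\end{align}
where $\Omega\subset\R^d$ is a bounded Lipschitz domain, $A=(a_{ij})$ is an $n\times n$
matrix, and $u$ takes values in the closure of a bounded set $D\subset\R^n$.
We write $\Omega_T=\Omega\times(0,T)$.

The standard existence theorem for such systems is due to J\"ungel \cite[Theorem 2]{Jue15}.
Besides an entropy structure, it requires a power-type lower bound for the entropy
dissipation. It is natural to ask whether the entropy structure alone is enough.
We show that it is not, and we prove an existence theorem in which the lower bound is
replaced by a much weaker condition.

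\subsection{Idea of the method}\label{sec.idea}

By an entropy structure, we mean the following hypotheses, which go back to \cite{Jue15}.
\begin{description}
\item[\rm H1] The set $D$ is bounded, open, and convex, $h\in C^2(D;[0,\infty))$ has a
positive definite Hessian, and $Dh:D\to\R^n$ is bijective.
\item[\rm H2] The quadratic form $G_u(z):=z^\top D^2h(u)A(u)z$ is nonnegative for all
$u\in D$.
\item[\rm H3] We have $A\in C^0(D;\R^{n\times n})$, $f\in C^0(\oD;\R^n)$, and
$f\cdot Dh\le C_f(1+h)$ in $D$ for some $C_f\ge0$.
\end{description}
We extend $h$ to $\pa D$ by its lower limit, which may be infinite, and call
$B=A(D^2h)^{-1}$ the mobility. With $G_u(\na u)=\sum_jG_u(\pa u/\pa x_j)$, we have formally
$$
  \frac{d}{dt}\int_\Omega h(u)dx+\int_\Omega G_u(\na u)dx\le C_f\int_\Omega(1+h(u))dx.
$$
Instead of requiring that this inequality bounds the gradients of prescribed functions, we
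work with those functions whose gradients it does bound. We say that
$\psi\in C^0(\oD)\cap C^1(D)$ is {\em controlled} if, for some $C>0$,
\begin{equation}\label{1.ctrl}
  |D\psi(u)z|^2\le C\,G_u(z)\quad\mbox{for all }u\in D,\ z\in\R^n.
\end{equation}
Controlled functions need not separate the points of $\oD$. Their common level sets, called
cells below, are the sets within which approximate solutions may oscillate. If the cells are
convex, then the weak limit lies in the cell in which the oscillations take place. The
oscillations do not affect the reaction term if $f$ is affine on the cell. They do not affect
the flux if, near the cell, $A$ differs from the Jacobian of a controlled map by an error
which is small {\em relative to the dissipation}. None of these properties involves a rate
of degeneracy.

\subsection{An illustrative example}\label{sec.illust}

Let $n=2$, let $D$ be the triangle on which $u_1$, $u_2$, and $u_3=1-u_1-u_2$ are positive,
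and consider the population model
$$
  \pa_tu_i=\diver\big(q\na u_i^3-u_i^3\na q\big)=\diver(q^2\na\Psi_i),\qquad
  q=\sqrt{u_3},\quad \Psi_i=u_i^3/q,\quad i=1,2.
$$
It has an entropy with $\pa h/\pa u_i=\log\Psi_i$ and $B=q\diag(u_1^3,u_2^3)$. The matrix $A$
is unbounded near the edge $S=\{u_3=0\}$ and singular on the other two edges. Moreover,
$G_u(z)=9q(u_1+u_2)$ for $z=(1,-1)^\top$, so the dissipation gives no control along $S$.
On the other hand, every symmetric positive semi-definite mobility satisfies
\begin{equation}\label{1.sym}
  |A(u)z|^2=|B(u)\xi|^2\le|B(u)|\,\xi^\top B(u)\xi=|B(u)|\,G_u(z),\qquad \xi=D^2h(u)z.
\end{equation}
Away from $S$, this estimate controls the injective map $\Psi$, and hence it gives compactness.
Near $S$, it shows that the flux is small relative to the dissipation, since $B$ tends to zero.
Thus the convex set $S$ is one cell, all other cells are points, and we can pass to the limit.

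\subsection{State of the art}\label{sec.state}

Burger et al.\ \cite{BDPS10} used entropy variables to construct bounded solutions to a
two-species model with size exclusion. J\"ungel \cite{Jue15} turned this idea into a general
theorem. In addition to H1--H3, with $D\subset(a,b)^n$, he assumes that
\begin{equation}\label{1.old}
  G_u(z)\ge\sum_{i=1}^n\alpha_i(u_i)^2z_i^2,\qquad
  |a_{ij}(u)|\le C\alpha_j(u_j)\quad\mbox{if }m_j>1,
\end{equation}
where $\alpha_i(u_i)$ is a positive multiple of $(u_i-a)^{m_i-1}$ or $(b-u_i)^{m_i-1}$. These are
his Hypotheses H2$'$ and H2$''$. Recent works on general systems still use the theorem in this
form \cite{GeJu26,HeJu25}. An extension to partially bounded state spaces is given in
\cite{GJZ26}.

Systems violating \eqref{1.old} have been treated model by model. Volume-filling systems are
solved in \cite{BDPS10}, \cite[Theorem 3]{Jue15}, and \cite{CJLL24,GeJu18,ZaJu17} by means of
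adapted Aubin--Lions lemmas. Hopf and Burger \cite{HoBu22} and Xu \cite{Xu23} obtain, for other
degenerate models, generalized solutions whose fluxes are identified only in part. For systems
of Busenberg--Travis type, whose mobility has deficient rank, there are measure-valued solutions
\cite{HoJu25} and, in one space dimension, weak solutions \cite{Elb26,Skr26}. The known negative
results concern the loss of regularity \cite{StJo95} and of uniqueness \cite{CJSY26}. We are not
aware of an earlier example in which H1--H3 hold and weak solutions fail to exist.

We use the approximation scheme of \cite{Jue15}. Our compactness argument is a vector-valued
relative of the nonlinear Aubin--Lions lemmas in \cite{ACM17,Mou16}. It combines the
compensation argument of these papers with Young measures, in the manner of Tartar \cite{Tar79}.
The logical pattern of our counterexample is Yablo's paradox \cite{Yab93}. The example is also
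akin to Dieudonn\'e's observation \cite{Die50} that Peano's theorem fails without compactness.

\subsection{Main results}\label{sec.main}

Consider a partition of $\oD$ into sets, called {\em cells}, and let $\cA$ be the set of
controlled functions which are constant on every cell. We call the partition {\em admissible} if
any two cells are separated by some function in $\cA$. The cells are then compact. Neighborhoods
and open sets are understood relative to $\oD$. We replace \eqref{1.old} by the following
hypotheses.

\begin{description}
\item[\rm H2$^*$] There is $C_A>0$ such that $|A(u)z|^2\le C_AG_u(z)$ for all $u\in D$, $z\in\R^n$.
\item[\rm H4] There is an admissible partition such that every cell $Z$ on which
$h\not\equiv\infty$ has the following properties:
\begin{enumerate}[\rm (a)]
\item $Z$ is convex;
\item $f$ is affine on $Z$;
\item for every $\eps>0$, there are $\Phi\in\cA^n$ and a neighborhood $U$ of $Z$ such that
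$$
  |(A(u)-D\Phi(u))z|\le\eps\,G_u(z)^{1/2}\quad\mbox{for all }u\in U\cap D,\ z\in\R^n.
$$
\end{enumerate}
\end{description}
Hypothesis H2$^*$ implies H2. By \eqref{1.sym}, it is equivalent to H2 if $B$ is symmetric and
bounded. Conditions (a) and (b) are void if $Z$ is a point.

Since $\na u$ need not exist, we have to say what the flux is. Let $U$ be an open union of cells,
let $\Psi\in\cA^N$, and let $M\in C^0(U;\R^{n\times N})$ be constant on cells. We call
$(U,M,\Psi)$ a {\em representation with error} $\eps\ge0$ if
$$
  |(A(u)-M(u)D\Psi(u))z|\le\eps\,G_u(z)^{1/2}\quad\mbox{for all }u\in U\cap D,\ z\in\R^n.
$$
We write $J=A(u)\na u$ if there is a function $g$, belonging to $L^2(\Omega_T)$ for all $T>0$, such
that for every $\eps\ge0$ and every representation with error $\eps$,
\begin{equation}\label{1.flux}
  |J-M(u)\na\Psi(u)|\le\eps g\quad\mbox{a.e.\ on }\{u\in U\}.
\end{equation}
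In particular, every exact formula $A=MD\Psi$ gives $J=M(u)\na\Psi(u)$. This is how the flux is
understood in \cite{BDPS10,Jue15,ZaJu17}. If H4 holds and $h(u)<\infty$ a.e., then $J$ is
determined by $u$. Indeed, by (c) and Lemma \ref{lem.cut}, the set $\{h<\infty\}$ is covered by
countably many representations with error $\eps$. Hence two fluxes satisfy
$|J-J'|\le\eps(g+g')$ a.e.\ for every $\eps>0$.

\begin{theorem}[Global existence]\label{thm.ex}
Let H1, H2$^*$, H3, and H4 hold, and let $u^0:\Omega\to\oD$ be measurable with
$h(u^0)\in L^1(\Omega)$. Then there are $u:\Omega\times(0,\infty)\to\oD$ and a flux $J=A(u)\na u$
such that, for all $T>0$ and $\psi\in\cA$,
$$
  \psi(u)\in L^2(0,T;H^1(\Omega)),\quad J\in L^2(\Omega_T),\quad
  \pa_tu\in L^2(0,T;H^1(\Omega)'),
$$
$u(0)=u^0$ in $H^1(\Omega)'$, and for all $\phi\in L^2(0,T;H^1(\Omega;\R^n))$,
\begin{equation}\label{1.weak}
  \int_0^T\langle\pa_tu,\phi\rangle dt+\int_{\Omega_T}J:\na\phi\,dxdt
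  =\int_{\Omega_T}f(u)\cdot\phi\,dxdt.
\end{equation}
The function $g$ in \eqref{1.flux} can be chosen such that $|\na\psi(u)|\le g$ whenever
$\psi\in\cA$ satisfies \eqref{1.ctrl} with $C=1$, and such that, for all $t>0$,
\begin{equation}\label{1.ei}
  \int_\Omega(1+h(u(t)))dx+\int_{\Omega_t}g^2dxds\le e^{C_ft}\int_\Omega(1+h(u^0))dx.
\end{equation}
\end{theorem}

In applications, H4 can be checked point by point.

\begin{theorem}[Pointwise criterion]\label{thm.crit}
Let H1, H2$^*$, and H3 hold. Let $S\subset\oD$ be a compact, possibly empty set whose connected
components are convex, and let $f$ be affine on each component. Suppose that for every $\eps>0$,
we have $|A(u)z|\le\eps G_u(z)^{1/2}$ for all $z$ and all $u\in D$ in some neighborhood of $S$.
Suppose further that every $\bar u\in\oD\setminus S$ has a neighborhood $U$ with one of the
following properties.
\begin{enumerate}[\rm (I)]
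\item There are $M\in C^0(U;\R^{n\times N})$ and an injective map
$\Psi\in C^0(U;\R^N)\cap C^1(U\cap D;\R^N)$ such that $A=MD\Psi$ and $|D\Psi(u)z|^2\le CG_u(z)$ in
$U\cap D$.
\item The point $\bar u$ lies on $\pa D$, and $\pa D\cap U$ is part of a hyperplane. The matrix $A$
has a $C^1$ extension to a ball around $\bar u$, $A(\bar u)$ is injective on the tangent space of
$\pa D$, and $G_u$ is positive definite for $u\in U\cap D$.
\end{enumerate}
Then H4 holds, the cells being the components of $S$ and the points of $\oD\setminus S$. The flux
in Theorem \ref{thm.ex} vanishes a.e.\ on $\{u\in S\}$.
\end{theorem}

J\"ungel's theorem corresponds to $S=\emptyset$ and a particular map $\Psi$ in (I); see Section
\ref{sec.ex}. The assumptions of the next result do not mention cells or controlled functions.

\begin{corollary}\label{cor}
Let H1 and H3 hold. Then Theorem \ref{thm.ex} applies in each of the following cases.
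\begin{enumerate}[\rm (i)]
\item {\em Singular entropies:} H2$^*$ holds, $G_u$ is positive definite for each $u\in D$, and
$h=\infty$ on $\pa D$.
\item {\em Vanishing mobility:} $B$ is bounded, symmetric, and positive semi-definite. There is a
compact set $S\subset\oD$ with convex components, on each of which $f$ is affine, such that
$B(u)\to0$ as $\dist(u,S)\to0$ and $A$ extends to a continuous, invertible matrix function on
$\oD\setminus S$.
\item {\em Two species:} $D$ is the triangle of Section \ref{sec.illust},
$h=\sum_{i=1}^3u_i\log u_i+\log3$, $A\in C^1(\oD)$, and $B$ is symmetric and positive definite in
$D$. There is no vertex near which $B|_{\pa D}$ vanishes identically, and $f$ is affine on every
boundary segment on which $B$ vanishes.
\end{enumerate}
\end{corollary}

Our last result shows that H4 cannot be removed from Theorem \ref{thm.ex}. The weak solutions
which it excludes are only required to have finite entropy dissipation. They need not lie in
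$L^2(0,T;H^1(\Omega))$ or satisfy an entropy inequality. The precise definition is given in
Section \ref{sec.i}.

\begin{theorem}[Nonexistence]\label{thm.non}
Let $\Omega=(0,\pi)$. In each of the following cases, there are a system satisfying H1, H2$^*$,
and H3 and a measurable initial datum with values in a compact subset of $D$ such that
\eqref{1.eq}-\eqref{1.bic} has no weak solution on $(0,1)$.
\begin{enumerate}[\rm (i)]
\item $f=0$, the matrices $A$ and $B$ belong to $C^\infty(\oD)$, and $B$ is symmetric.
\item $f=0$, $A\in C^0(\oD)$, $G_u$ is positive definite for each $u\in D$, and $u^0$ is smooth.
\item $A\in C^0(\oD)$, $f$ and $u^0$ are smooth, and H4 holds except for condition {\rm (b)}.
\item $A\in C^0(\oD)$, $f=0$, $u^0$ is smooth, and H4 holds except for condition {\rm (a)}.
\end{enumerate}
In cases {\rm (i)}, {\rm (iii)}, and {\rm (iv)}, there is no weak solution on any interval $(0,T)$.
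\end{theorem}

In case (i), the partition with the single cell $\oD$ satisfies (a) and (b). Thus Theorem
\ref{thm.ex} becomes false if any one of (a), (b), (c) is deleted.

The counterexamples rest on the following mechanism. A diffusivity of size $N^{-2}$ and a cross
coupling of size $N^{-1}$ are compatible with H2$^*$, and they can create oscillations of frequency
$N$ whose amplitude does not depend on $N$. Letting $N$ depend on a signal, we obtain a detector
which responds with a fixed strength to every positive signal, however small, and not at all to the
zero signal. We arrange infinitely many stages which accumulate backward in time. Each stage emits
a signal if and only if no earlier stage has done so, and this is impossible.

Section \ref{sec.ex} contains examples. Theorems \ref{thm.ex}, \ref{thm.crit}, and \ref{thm.non} are
proved in Sections \ref{sec.thm1}, \ref{sec.thm2}, and \ref{sec.thm3}, and Corollary \ref{cor} at
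the end of Section \ref{sec.thm2}. Section \ref{sec.open} lists what remains open. The compactness
lemma is proved in the appendix. Throughout, $\vartheta\in C^\infty(\R;[0,1])$ is a fixed function
which equals one on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$.


\section{Examples}\label{sec.ex}

\subsection{Power-type degeneracies}

Let \eqref{1.old} hold. We assume that $A$ and the quotients $a_{ij}/\alpha_j$ with $m_j>1$ are
continuous on $\oD$, as is needed in the passage to the limit in \cite[Section 3]{Jue15}. Set
$\Psi_j=u_j$ if $m_j\le1$, and let $\Psi_j(u_j)$ be a primitive of $\alpha_j$ otherwise. Then $\Psi$
is controlled and injective, and $A=MD\Psi$ with the continuous matrix $M=(a_{ij}/\Psi_j')$. Hence
H2$^*$ holds, and Theorem \ref{thm.crit} applies with $S=\emptyset$ and no further condition on $f$.
We recover the solutions constructed in \cite{Jue15}, with $\Psi(u)\in L^2(0,T;H^1(\Omega))$. The same
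argument works if the powers are replaced by any continuous functions $\alpha_j\ge0$ which vanish on
no interval.

\subsection{Population models with volume filling}

Let $D$ be the simplex on which $u_1,\ldots,u_n$ and $u_{n+1}=1-\sum_{i\le n}u_i$ are positive. The
lattice models of \cite{Jue15,ZaJu17} read
\begin{equation}\label{2.vf}
  \pa_tu_i=\diver\big(q(u_{n+1})\na(u_ip_i(u))-u_ip_i(u)\na q(u_{n+1})\big)+f_i(u),\quad i=1,\ldots,n.
\end{equation}
Let $q\in C^0([0,1])\cap C^1((0,1])$ be nondecreasing with $q(0)=0<q(s)$ for $s>0$, and let
$$
  u_ip_i(u)=u_i^{m_i}\exp(\pa\chi/\pa u_i),\qquad m_i>0,\quad\chi\in C^2(\oD)\mbox{ convex}.
$$
Let $f$ satisfy H3 for the entropy below and be affine on $S=\oD\cap\{u_{n+1}=0\}$. Existence was
known for $m_i=1$, $q\in C^3([0,1])$ with $q'>0$ on $(0,1]$, and $\chi\in C^3(\oD)$
\cite{CJLL24,ZaJu17}; see \cite[Section 4]{Jue15} for some further $q$ when $n=2$ and $p_i$ is constant.
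Following these papers, we use
$$
  h(u)=\sum_{i=1}^nm_iu_i(\log u_i-1)+\int_1^{u_{n+1}}\log q(s)ds+\chi(u)+\mbox{const}.
$$
Its Hessian is positive definite, and $\pa h/\pa u_i=\log\Psi_i$ with $\Psi_i=u_ip_i(u)/q(u_{n+1})$.
Since $|Dh|\to\infty$ at $\pa D$, the injective local diffeomorphism $Dh$ is proper and hence onto.
This gives H1.

The mobility $B=q\diag(u_ip_i)$ is bounded and tends to zero at $S$. By \eqref{1.sym}, H2$^*$ and the
smallness condition near $S$ hold. On $\oD\setminus S$, the map $\Psi$ is continuous, and
$A=q^2D\Psi$ in $D$, so $|D\Psi z|^2\le CG_u(z)$ locally. Finally, $\Psi$ is injective. Indeed, if
$\Psi(u)=\Psi(v)$, then $u$ and $v$ lie in the relative interior of the same face, where $h$ is
strictly convex and has the same gradient at both points. Thus all points outside $S$ are of type
(I), and \eqref{2.vf} has a global bounded weak solution for every datum of finite entropy.

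\subsection{Two-species tissue models}

Let $D$ and $h$ be as in Corollary \ref{cor} (iii), $f=0$, and $A=(D^2h)^{-1}Q$, where
$Q\in C^1(\oD)$ is symmetric and positive definite in $D$. Then $G_u(z)=z^\top Q(u)z$. At an interior
point of an edge with tangent $\tau$, the mobility vanishes if and only if $\tau^\top Q\tau=0$. For
instance,
$$
  Q(u)=\begin{pmatrix}1+u_1u_2&1\\1&1+u_1u_2\end{pmatrix}
$$
satisfies the assumptions of the corollary. It violates \eqref{1.old}, as one sees by taking
$z=(1,-1)^\top$ and $u_1\to0$.


\section{Proof of Theorem \ref{thm.ex}}\label{sec.thm1}

{\em Step 1: Approximate problem.}
Fix an integer $m>d/2$ and set
$$
  (w,\phi)_m=\int_\Omega\Big(\sum_{|\alpha|=m}D^\alpha w\cdot D^\alpha\phi+w\cdot\phi\Big)dx.
$$
We use \cite[Lemma 5]{Jue15}, with the regularization parameter equal to the time step $\tau$. It
requires only H1--H3 and states the following. If $C_f\tau<1$ and $u^{k-1}=(Dh)^{-1}(w^{k-1})$ with
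$w^{k-1}\in L^\infty(\Omega;\R^n)$, then there is $w^k\in H^m(\Omega;\R^n)$ such that
$u^k=(Dh)^{-1}(w^k)$ satisfies, for all $\phi\in H^m(\Omega;\R^n)$,
\begin{align}
  & \frac1\tau\int_\Omega(u^k-u^{k-1})\cdot\phi\,dx+\int_\Omega A(u^k)\na u^k:\na\phi\,dx
  +\tau(w^k,\phi)_m=\int_\Omega f(u^k)\cdot\phi\,dx, \label{3.app} \\
  & (1-C_f\tau)H_k+\tau\int_\Omega G_{u^k}(\na u^k)dx+\tau^2(w^k,w^k)_m\le H_{k-1}, \label{3.ei}
\end{align}
where $H_k=\int_\Omega(1+h(u^k))dx$.

Fix $u_*\in D$ and start the recursion from $(1-\tau)u^0+\tau u_*$, where $0<\tau<1$. This function
takes values in a compact subset of $D$, and by convexity,
$\limsup_{\tau\to0}H_0\le\int_\Omega(1+h(u^0))dx$. For $k\ge1$, $w^k$ is bounded. Hence $u^k$ belongs
to $H^1(\Omega;\R^n)$ and takes values in a compact subset of $D$, so the chain rule applies to
$\psi(u^k)$ for $\psi\in\cA$.

{\em Step 2: Uniform estimates.}
Let $u^\tau=u^k$ and $w^\tau=w^k$ on $((k-1)\tau,k\tau]$, let $\widetilde u^\tau$ be the piecewise
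linear interpolant of $(u^k)$, and set
$$
  J^\tau=A(u^\tau)\na u^\tau,\qquad g^\tau=G_{u^\tau}(\na u^\tau)^{1/2}.
$$
By induction, \eqref{3.ei} gives
\begin{equation}\label{3.sum}
  H_k+\int_0^{k\tau}\big(\|g^\tau\|_{L^2(\Omega)}^2+\tau(w^\tau,w^\tau)_m\big)dt
  \le(1-C_f\tau)^{-k}H_0.
\end{equation}
Let $T>0$. Then $g^\tau$ is bounded in $L^2(\Omega_T)$, and so is $J^\tau$ by H2$^*$. For every
$\psi\in\cA$, $\psi(u^\tau)$ is bounded in $L^2(0,T;H^1(\Omega))$. The regularizing term in
\eqref{3.app} is $O(\sqrt\tau)$ in $L^2(0,T;H^m(\Omega)')$. Since $f$ is bounded,
$\pa_t\widetilde u^\tau$ is bounded in the same space.

{\em Step 3: The limit $\tau\to0$.}
The functions $\widetilde u^\tau$ are uniformly bounded, and $L^2(\Omega)$ embeds compactly into
$H^1(\Omega)'$. By \cite[Corollary 4]{Sim87} and a diagonal argument, there is a sequence $\tau\to0$
such that, for all $T>0$,
$$
  \widetilde u^\tau\to u\quad\mbox{in }C^0([0,T];H^1(\Omega)'),\qquad
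  J^\tau\rightharpoonup J,\quad g^\tau\rightharpoonup g\quad\mbox{weakly in }L^2(\Omega_T).
$$
In particular, $u(0)=u^0$. As $u^\tau(t)=\widetilde u^\tau(t')$ for some $t'\in[t,t+\tau)$, also
$u^\tau(t)\to u(t)$ in $H^1(\Omega)'$, locally uniformly in $t$. Hence $u^\tau(t)\rightharpoonup u(t)$
weakly in $L^2(\Omega)$ for every $t>0$. By convexity, $u(t)$ takes values in $\oD$, and \eqref{1.ei}
follows from \eqref{3.sum} by weak lower semicontinuity.

We now apply Lemma \ref{lem.comp}, which uses (a) and (b). It shows that
$f(u^\tau)\rightharpoonup f(u)$ weakly in $L^2(\Omega_T)$ and
\begin{equation}\label{3.strong}
  \chi(u^\tau)\to\chi(u)\quad\mbox{in }L^2(\Omega_T)\quad
  \mbox{for all }\chi\in C^0(\oD)\mbox{ which are constant on cells}.
\end{equation}
Therefore, $\psi(u^\tau)\rightharpoonup\psi(u)$ weakly in $L^2(0,T;H^1(\Omega))$ for every
$\psi\in\cA$. The limit in \eqref{3.app} gives \eqref{1.weak} for $\phi\in L^2(0,T;H^m(\Omega;\R^n))$.
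Since $J\in L^2(\Omega_T)$, it follows by density that $\pa_tu\in L^2(0,T;H^1(\Omega)')$ and that
\eqref{1.weak} holds for all the stated test functions.

{\em Step 4: Identification of the flux.}
Let $(U,M,\Psi)$ be a representation with error $\eps$, and let $\chi\in\cA$ be nonnegative with
support in $U$. Then
$$
  \big|\chi(u^\tau)J^\tau-(\chi M)(u^\tau)\na\Psi(u^\tau)\big|\le\eps\chi(u^\tau)g^\tau
  \quad\mbox{a.e.}
$$
The function $\chi M$, extended by zero, is continuous and constant on cells. By \eqref{3.strong},
each of the three products converges weakly in $L^1(\Omega_T)$ to the product of the limits. An
inequality $|X^\tau|\le Y^\tau$ is a convex constraint and is preserved under weak limits. Thus
\eqref{1.flux} holds a.e.\ on $\{\chi(u)>0\}$. By Lemma \ref{lem.cut}, countably many sets
$\{\chi>0\}$ cover $U$. This proves \eqref{1.flux}, which by (c) determines $J$ almost everywhere. The
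bound $|\na\psi(u)|\le g$ is the weak limit of $|\na\psi(u^\tau)|\le g^\tau$. \qed


\section{Proof of Theorem \ref{thm.crit}}\label{sec.thm2}

A {\em cutoff at} $\bar u$ is a controlled function $\chi:\oD\to[0,1]$ which equals one near $\bar u$
and vanishes near $S$. It belongs to $\cA$. We first show that every $\bar u\notin S$ has cutoffs with
arbitrarily small support and satisfies (c).

{\em Step 1: Points of type {\rm (I)}.}
Let $V\subset U$ be a compact neighborhood of $\bar u$. Set
$\chi=\vartheta(|\Psi-\Psi(\bar u)|/s)$ on $V$ and $\chi=0$ elsewhere. Since $\Psi$ is continuous and
injective, the support of $\chi$ shrinks to $\bar u$ as $s\to0$, and $\chi$ is a cutoff for small $s$.
The map $\Phi=\chi M(\bar u)\Psi$ belongs to $\cA^n$. Near $\bar u$,
$$
  |(A-D\Phi)z|=|(M(u)-M(\bar u))D\Psi z|\le C|M(u)-M(\bar u)|\,G_u(z)^{1/2},
$$
which gives (c).

{\em Step 2: Points of type {\rm (II)}.}
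We use orthonormal coordinates $(r,y)\in\R\times\R^{n-1}$ centered at $\bar u$, in which $D$ is locally
$\{r>0\}$, and write $Az=A_rz_r+A_yz_y$. Near $\bar u$, the matrix $A_y$ has the $C^1$ left inverse
$A_y^+=(A_y^\top A_y)^{-1}A_y^\top$. Set
$$
  e=(1,-A_y^+A_r),\qquad \alpha(z)=A_y^+Az.
$$
Then $z=z_re+(0,\alpha(z))$, and H2$^*$ gives $|\alpha(z)|^2\le CG_u(z)$.

The $C^1$ vector field $e$ is transversal to $\{r=0\}$. Integrating along its trajectories, we obtain
$C^1$ maps $\psi$ and $\Phi_0$ near $\bar u$ with
$$
  D\psi\,e=0,\quad\psi(0,y)=y,\qquad D\Phi_0\,e=Ae,\quad\Phi_0(0,y)=A_y(\bar u)y.
$$
It follows that
\begin{equation}\label{4.II}
  D\psi\,z=D_y\psi\,\alpha(z),\qquad(A-D\Phi_0)z=(A_y-D_y\Phi_0)\alpha(z).
\end{equation}
Hence $\psi$ and, by H2$^*$, also $\Phi_0$ satisfy \eqref{1.ctrl} near $\bar u$.

The pair $(r,\psi)$ is a local coordinate system, so $\chi=\vartheta(r/s)\vartheta(|\psi|/s)$ has small
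support for small $s$. The derivative of the first factor vanishes for $0\le r\le s/2$. The part of the
support where $r\ge s/2$ is a compact subset of $D$, on which $G_u$ is uniformly positive definite.
Thus $\chi$ is a cutoff, and $\Phi=\chi\Phi_0\in\cA^n$. Since $A_y-D_y\Phi_0$ is continuous and vanishes
at $\bar u$, \eqref{4.II} gives (c).

{\em Step 3: The components of $S$.}
They satisfy (a) and (b) by assumption and (c) with $\Phi=0$. In particular, \eqref{1.flux} will imply
that $J=0$ a.e.\ on $\{u\in S\}$. It remains to show that the partition is admissible. Cutoffs separate
each point outside $S$ from all other cells.

Let $Z_1\neq Z_2$ be components of $S$. As $S$ is compact, it is the disjoint union of compact sets
$S_1\supset Z_1$ and $S_2\supset Z_2$. Let $V$ be an open neighborhood of $S_1$ whose closure does not
meet $S_2$. Its boundary in $\oD$ is compact and disjoint from $S$, so some finite sum $\omega$ of
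cutoffs satisfies $\omega\ge1$ on it. Set $\psi=\vartheta(2\omega)$ in $V$ and $\psi=0$ elsewhere. This
function vanishes near the boundary of $V$ and is therefore controlled. It equals one on $S_1$ and zero
on $S_2$. Hence it belongs to $\cA$ and separates $Z_1$ from $Z_2$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Take as cells the points of $D$ and the set $\pa D$. Then $C_c^1(D)\subset\cA$, so the partition is
admissible. Step 1 with $\Psi(u)=u$ and $M=A$ gives (c) at the points of $D$. Nothing is required of the
cell $\pa D$.

(ii) Estimate \eqref{1.sym} gives H2$^*$ and the smallness condition near $S$. Near any other point,
$|z|^2\le C|A(u)z|^2\le CG_u(z)$, so (I) holds with $\Psi(u)=u$ and $M=A$.

(iii) The matrix $(D^2h)^{-1}=\diag(u_1,u_2)-u\otimes u$ vanishes at the vertices. On an open edge with
tangent $\tau$, it is a positive multiple of $\tau\otimes\tau$. Thus $B$ is continuous on $\oD$, and
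$S=\{B=0\}$ is a compact subset of $\pa D$ containing the vertices. At a point of $\pa D\setminus S$, we
have $A\tau\neq0$, so (II) holds. Points of $D$ are of type (I). By the assumption on the vertices, every
component of $S$ lies in one edge and is therefore convex. We conclude by \eqref{1.sym} and Theorem
\ref{thm.crit}.
\end{proof}


\section{Proof of Theorem \ref{thm.non}}\label{sec.thm3}

In this section, $\Omega=(0,\pi)$, $T\le1$, and all equations carry no-flux boundary conditions. We set
$t_*=\frac12$ in case (ii) and $t_*=0$ otherwise, and we show that there is no weak solution for $T>t_*$.

\subsection{Signals in the heat equation}

Choose closed rectangles $R_1,R_2,\ldots\subset(\frac\pi4,\frac\pi2)\times(t_*,1)$ with nonempty
interior which converge to the point $(\frac\pi2,t_*)$ and satisfy
\begin{equation}\label{5.box}
  x<x',\quad t'<t,\quad 2(t-t_*)<(x'-x)^2\qquad\mbox{for }(x,t)\in R_j,\ (x',t')\in R_{j+1}.
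\end{equation}
To do so, choose the space intervals first. We say that $R_l$ {\em precedes} $R_j$ if $l>j$. The $k$th
stage ($k\ge1$) consists of two detectors and, after them, an emitter:
$$
  Q_k^1=R_{3k},\qquad Q_k^0=R_{3k-1},\qquad E_k=R_{3k-2}.
$$
Let $t_k$ be the final time of $E_k$. For $\beta\in L^2(\Omega_T)$, the weak solution to
\begin{equation}\label{5.heat}
  \pa_tz=\pa_x(\pa_xz+\beta),\qquad z(0)=0,
\end{equation}
satisfies the energy estimate
\begin{equation}\label{5.en}
  \|\pa_xz\|_{L^2(\Omega_t)}\le\|\beta\|_{L^2(\Omega_t)}\quad\mbox{for }t\le T.
\end{equation}

\begin{lemma}\label{lem.heat}
There are constants $L_k\ge2$, depending only on the rectangles, with the following property. Let
$t_k\le T$ and $R\in\{Q_k^0,Q_k^1,E_k\}$. Let $\beta\ge0$ vanish on $R$ and outside $\bigcup_jR_j$, and
let $s$ be its integral over the rectangles preceding $R$. Then the solution to \eqref{5.heat} satisfies
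$L_k^{-1}s\le z\le L_ks$ on $R$.
\end{lemma}

\begin{proof}
Let $\Gamma(x,t)=(2\pi)^{-1}\sum_{l\in\Z}e^{-l^2t+ilx}$ be the periodic heat kernel. Testing
\eqref{5.heat} with $\cos lx$, we find that
$$
  z(x,t)=\int_{\Omega_t}K(x,x',t-t')\beta(x',t')dx'dt',\qquad
  K(x,x',t)=-\pa_x\Gamma(x'-x,t)-\pa_x\Gamma(x'+x,t).
$$
Jacobi's triple product
$$
  2\pi\Gamma(x,t)=\prod_{l\ge1}(1-e^{-2lt})\big(1+2e^{-(2l-1)t}\cos x+e^{-(4l-2)t}\big)
$$
shows that $\pa_x\Gamma<0$ for $0<x<\pi$ and $t>0$. Hence $K(x,x',t-t')$ is continuous and positive when
$(x,t)\in R$ and $(x',t')$ lies in the closure of the union of the preceding rectangles. Both sets are
compact, and the claim follows.
\end{proof}

\subsection{The smooth gradient flow}\label{sec.i}

We prove case (i).

{\em Step 1: The system.}
Let $\eta(s)=\frac12(1+s)\log(1+s)+\frac12(1-s)\log(1-s)$, so that $\eta''(s)=1/(1-s^2)$. On
$D=(-1,1)^7$, the function $h(u)=\sum_i\eta(u_i)$ satisfies H1. We consider
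\begin{equation}\label{5.sys}
\begin{aligned}
  \pa_tu_i&=\pa_x^2u_i\quad(i=1,2),\qquad \pa_tu_i=\pa_x(a_i\pa_xu_i)\quad(i=3,4),\qquad\pa_tu_7=0,\\
  \pa_tu_5&=\pa_x\big(\pa_xu_5+(1-u_5^2)\,b\,\pa_xu_6\big),\\
  \pa_tu_6&=\pa_x\big(a_6\pa_xu_6+(1-u_6^2)\,b\,\pa_xu_5\big),\qquad a_6=\delta^2,
\end{aligned}
\end{equation}
where $a_3,a_4,\delta,b\in C^\infty(\oD)$ will satisfy $1\le a_3,a_4\le2$, $0\le\delta\le\frac12$, and
$|b|\le\delta/64$. The only off-diagonal entries of $D^2hA$ are the two entries $b$ in the positions
$(5,6)$ and $(6,5)$. Thus $B$ is smooth and symmetric, and
$$
  G_u(z)\ge\tfrac12(z_1^2+\cdots+z_5^2+a_6z_6^2),
$$
which gives H2$^*$.

A {\em weak solution} on $(0,T)$ is a measurable function $u:\Omega_T\to\oD$ with the following properties.
The components $u_1,\ldots,u_5$ belong to $L^2(0,T;H^1(\Omega))$. There is $Y\in L^2(\Omega_T)$ such that
$\pa_xu_6=Y/\sqrt{a_6}$ in every open rectangle on which $a_6(u)$ is bounded away from zero. Finally,
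$u(0)=u^0$ and \eqref{1.weak} hold, where $a_6\pa_xu_6$ and $b\,\pa_xu_6$ stand for $\sqrt{a_6}\,Y$ and
$bY/\sqrt{a_6}$, and for zero on $\{a_6=0\}$.

The initial data are $u_1^0=u_3^0=u_4^0=u_5^0=-\frac12\cos x$, $u_2^0=\frac14\cos2x$, and $u_6^0=0$;
the datum $u_7^0$ is chosen below. Every weak solution satisfies $(u_1,u_2)=P$, where
$$
  P(x,t)=(P_1,P_2)=\big(-\tfrac12e^{-t}\cos x,\ \tfrac14e^{-4t}\cos2x\big).
$$
We have $\frac18\le\pa_xP_1\le\frac12$ on all rectangles $R_j$. The map $P$ is injective on
$[0,\pi]\times\R$, since $e^{-2t}=4P_1^2+2(4P_1^4-P_2)^{1/2}$, and its Jacobian determinant is
$\frac12e^{-5t}\sin^3x$. We can therefore regard every function in $C_c^\infty(\Omega\times\R)$ as a smooth
function of $(u_1,u_2)$, by composing it with $P^{-1}$ and extending it by zero.

{\em Step 2: The coefficients.}
All cutoff functions in this step take values in $[0,1]$. For $k\ge1$ and $i=0,1$, choose an open
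rectangle $I_k^i\times T_k^i$ and a smooth function $\omega_k^i$ which is supported in $Q_k^i$ and equals
one on $I_k^i\times T_k^i$. Choose also nonzero smooth functions $\varphi_k^i(t)$ and $\omega_k(x,t)$
supported in $T_k^i$ and $E_k$, respectively. Take a decreasing sequence $\eps_k>0$ and define $\kappa_k$ by
$$
  \eps_k\le\frac1{64}\min_i|I_k^i|\int\varphi_k^i\,dt,\qquad
  \kappa_k=\frac{\eps_k^4}{\big(2+2\max_i\|\pa_t\varphi_k^i\|_\infty\big)^2}.
$$
We set
\begin{equation}\label{5.a}
  a_4=1+u_6^2\sum_k\lambda_k(\omega_k^0+\omega_k^1),\qquad
  a_3=1+\sum_k\lambda_k'\,\omega_k\,\vartheta\Big(\frac{L_k(u_4-u_1)}{\lambda_k^2}\Big).
\end{equation}
Here, the decreasing sequence $0<\lambda_k\le\kappa_k/16$ and then $\lambda_k'>0$ are chosen so small that
the $k$th terms have $C^k(\oD)$ norm at most $2^{-k}$.

For $j\ge0$, let $\chi_{kj}$ be smooth, supported in $(L_k^{-4j-4},L_k^{-4j+4})$, and equal to one on
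$[L_k^{-4j-3},L_k^{-4j+3}]$. Let $i\in\{0,1\}$ be the parity of $j$. The functions
$$
  \gamma_{kj}=\omega_k^i\,\chi_{kj}(u_3-u_1)
$$
have pairwise disjoint supports. Enumerate the pairs $(k,j)$ by $\ell=\ell(k,j)\ge1$. Among the numbers
$\sum_{l\ge1}4^{-l}s_l$ with $s_l=\pm1$, those with $s_\ell=1$ and those with $s_\ell=-1$ form disjoint
compact sets. Hence there is $\Sigma_\ell\in C^\infty(\R;[-1,1])$ which maps each such number to its digit
$s_\ell$. We define
$$
  \delta=\sum_{k,j}\frac{\gamma_{kj}}{N_{kj}},\qquad
  b=\sum_{k,j}\eps_k\sigma_{kj}\frac{\gamma_{kj}}{N_{kj}},\qquad\sigma_{kj}=\Sigma_\ell(u_7),
$$
where $N_{kj}\ge8\pi/|I_k^i|$ is so large that the terms with index $\ell$ have $C^\ell(\oD)$ norm at most
$2^{-\ell}$. All coefficients are now smooth and satisfy the bounds in Step 1. Finally, let
$$
  u_7^0(x)=\sum_{k,j}4^{-\ell(k,j)}\sgn\sin(N_{kj}x)\in[-\tfrac13,\tfrac13].
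$$
Then $\sigma_{kj}=\sgn\sin(N_{kj}x)$ a.e.\ along every weak solution. We only use that
\begin{equation}\label{5.sig}
  \sin^2(N_{kj}x)\le\sigma_{kj}\sin(N_{kj}x)\le1.
\end{equation}

{\em Step 3: The signals.}
Suppose that $u$ is a weak solution on $(0,T)$ with $T>t_*$. From now on, $k\ge k_0$, where $k_0$ is so
large that $t_{k_0}\le T$ and $\|Y\|_{L^2(\Omega\times(t_*,t_{k_0}))}\le1$.

For $i=3,4$, the function $u_i$ is the unique solution to a linear equation with the measurable coefficient
$a_i(u(x,t))\in[1,2]$. We claim that $\pa_xu_i\ge0$. If the coefficient is replaced by a mollification $a$,
the derivative $v$ of the solution satisfies $\pa_tv=\pa_x^2(av)$ with zero boundary values and
$v(0)=\frac12\sin x$. So $v\ge0$ by the maximum principle, and the claim follows in the limit. Consequently,
$u_i-u_1$ solves \eqref{5.heat} with the source
$$
  \beta_i=(a_i-1)\pa_xu_i\ge0,\qquad i=3,4.
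$$
The source $\beta_3$ vanishes outside the emitters, and $\beta_4$ vanishes outside the detectors.

The energy estimate for $u_4$ gives $\|\pa_xu_4\|_{L^2(\Omega_T)}^2\le\frac12\|u_4^0\|_{L^2(\Omega)}^2\le1$.
For $t\le t_k$, we have $a_4-1\le\lambda_k$ and $|b|\le\eps_k\sqrt{a_6}$, and $b=0$ for $t\le t_*$. Thus
\eqref{5.en} yields
\begin{equation}\label{5.close}
  \|\pa_x(u_4-P_1)\|_{L^2(\Omega_{t_k})}\le\lambda_k,\qquad
  \|\pa_x(u_5-P_1)\|_{L^2(\Omega_{t_k})}\le\eps_k.
\end{equation}
We measure the emission of stage $k$ and of all earlier stages by
$$
  e_k=\int_{E_k}\beta_3\,dxdt\ge0,\qquad s_k=\sum_{l>k}e_l.
$$

{\em Step 4: If $s_k=0$, then $e_k>0$.}
In this case, $u_3=u_1$ until $E_k$ begins. Since $\chi_{lj}(0)=0$ and no detector is active during $E_k$, we
have $\delta=b=0$ for $t\le t_k$. Hence $u_6=0$, $a_4=1$, and $u_4=u_1$ for $t\le t_k$. By \eqref{5.a},
$a_3=1+\lambda_k'\omega_k$ on $E_k$. If $e_k$ were zero, we would have $u_3=u_1$ up to time $t_k$. But then
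$\beta_3=\lambda_k'\omega_k\pa_xP_1$ on $E_k$, which has a positive integral.

{\em Step 5: If $s_k>0$, then $e_k=0$.}
By Lemma \ref{lem.heat}, $L_k^{-1}s_k\le u_3-u_1\le L_ks_k$ on $Q_k^0\cup Q_k^1$. In particular,
$s_k\le2L_k\le L_k^2$, so there is $j\ge0$ with $L_k^{-4j-2}\le s_k\le L_k^{-4j+2}$. Let $i$ be the parity of
$j$, and write $N=N_{kj}$, $\sigma=\sigma_{kj}$, $\varphi=\varphi_k^i$. On $I_k^i\times T_k^i$, we have
$\gamma_{kj}=1$, and hence
$$
  a_6=N^{-2},\qquad b=\eps_k\sigma N^{-1}.
$$
Choose an interval $I\subset I_k^i$ with endpoints in $(2\pi/N)\Z$ and $|I|\ge|I_k^i|/2$, and set
$Q=I\times T_k^i$. We test the equation for $u_6$ with $\varphi(t)(1-\cos Nx)$, extended by zero outside $Q$.
After an integration by parts, all powers of $N$ cancel:
$$
  \int_Qu_6\big(\varphi'(1-\cos Nx)+\varphi\cos Nx\big)dxdt
  =\eps_k\int_Q\varphi\,\sigma\sin(Nx)(1-u_6^2)\pa_xu_5\,dxdt.
$$
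The left-hand side is at most $(1+2\|\varphi'\|_\infty)\|u_6\|_{L^1(Q)}$. By \eqref{5.sig}, \eqref{5.close},
and $|Q|\le1$, the integral on the right-hand side is at least
$$
  \frac18\int_Q\varphi\sin^2(Nx)\,dxdt-\frac12\int_Qu_6^2\,dxdt-\eps_k\ge\eps_k-\frac12\|u_6\|_{L^1(Q)}.
$$
Therefore, $\eps_k^2\le(2+2\|\varphi'\|_\infty)\|u_6\|_{L^1(Q)}$, which implies that
\begin{equation}\label{5.osc}
  \int_Qu_6^2\,dxdt\ge\kappa_k.
\end{equation}
This bound does not depend on the size of $s_k$. Using \eqref{5.close} again,
$$
  \int_Q\beta_4\,dxdt=\lambda_k\int_Qu_6^2\,\pa_xu_4\,dxdt
  \ge\lambda_k\Big(\frac{\kappa_k}8-\lambda_k\Big)\ge\lambda_k^2.
$$
By Lemma \ref{lem.heat}, $u_4-u_1\ge\lambda_k^2/L_k$ on $E_k$. Then \eqref{5.a} shows that $a_3=1$ on $E_k$,
so $e_k=0$.

{\em Step 6: The contradiction.}
Suppose that $e_k>0$ for some $k\ge k_0$. By Step 5, $s_k=0$, so both $e_{k+1}$ and $s_{k+1}$ vanish. This
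contradicts Step 4. Hence $e_k=0$ for all $k\ge k_0$. But then $e_{k_0}=s_{k_0}=0$, which contradicts Step 4
as well. This proves case (i).

\subsection{The positive definite system}

For case (ii), we modify \eqref{5.sys}. We remove $u_7$ and take $\sigma_{kj}=\sin(N_{kj}x)$, regarded as a
function of $(u_1,u_2)$ on the support of $\gamma_{kj}$. Then $b$ is still continuous, and \eqref{5.sig}
holds. We add two species $\rho_1,\rho_2\in(0,2)$, set $a_6=\delta^2+\rho_1\rho_2$, and impose
\begin{equation}\label{5.rho}
  \pa_t\rho_j=\pa_x\big(\pa_x\rho_j+c_j\zeta(\rho_j)\pa_xu_1\big),\qquad\zeta(\rho)=\sqrt{\rho(2-\rho)},
\end{equation}
where $c_j=c_j(u_1,u_2)$ is continuous. Weak solutions are required to satisfy
$\rho_j\in L^2(0,T;H^1(\Omega))$.

We use the entropy $h=\sum_{i\le6}\eta(u_i)+\kappa\sum_j\eta(\rho_j-1)$ with a small constant $\kappa>0$. Since
$\eta''(\rho-1)=\zeta(\rho)^{-2}$, the contribution of $\rho_j$ to $G_u(z)$ is at least
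$\frac\kappa2(\zeta(\rho_j)^{-2}z_{\rho_j}^2-c_j^2z_1^2)$. For small $\kappa$, we obtain
$G_u(z)\ge c(a_6z_6^2+\sum_{i\neq6}z_i^2)$ with $c>0$, where the sum runs over the seven other components.
Thus $G_u$ is positive definite in $D$, and H2$^*$ holds.

We now choose $c_j$ such that $\rho_1\rho_2$ vanishes from time $\frac12$ on. Let
$\phi_1,\phi_2\in C_c^\infty(\Omega;[0,1])$ be nonzero with disjoint supports, let $\rho_j^0\in(0,1)$ be the
mean value of $\phi_j^4$, and set
$$
  \rho_j^*=\theta^3\rho_j^0+(1-\theta^3)\phi_j^4,\qquad\theta(t)=\max\{1-2t,0\}.
$$
Then $\pa_t\rho_j^*=\pa_x(\pa_x\rho_j^*+r_j)$ with zero flux at $x=0,\pi$, where
$$
  r_j=-6\theta^2\int_0^x(\rho_j^0-\phi_j^4)dx'-4(1-\theta^3)\phi_j^3\phi_j'.
$$
The function $r_j/\sin x$ is continuous on $[0,\pi]\times[0,1]$, and its modulus is at most
$C(\rho_j^*)^{2/3}$. Since $\zeta(\rho_j^*)\ge(\rho_j^*)^{1/2}$, the quotient
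$c_j=r_j/(\zeta(\rho_j^*)\pa_xP_1)$, defined as zero where $\rho_j^*=0$, is continuous on the same set. As $P$
is injective, Tietze's theorem turns $c_j$ into a continuous function of $(u_1,u_2)\in[-1,1]^2$. Thus
$\rho_j^*$ solves \eqref{5.rho} with the constant datum $\rho_j^0$.

It is the only solution. Indeed, the difference $v=\rho_j-\rho_j^*$ solves \eqref{5.heat} with
$|\beta|\le C|v|^{1/2}$. We test with $\max\{-1,\min\{1,v/\eps\}\}$ and use Young's inequality to find that
$$
  \int_\Omega|v(t)|dx\le\pi\eps+C\,\big|\{0<|v|<\eps\}\big|\to0\quad\mbox{as }\eps\to0.
$$
For $t<\frac12$, we therefore have $b=0$ and $a_6=\rho_1^*\rho_2^*\ge\theta^6\rho_1^0\rho_2^0>0$. The energy
estimate and weak continuity in time give $u_6=0$ for $t\le\frac12$. For $t\ge\frac12$, we have $a_6=\delta^2$.
Steps 3--6 now apply without change, and case (ii) is proved.

\subsection{Conditions (a) and (b)}

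For cases (iii) and (iv), we keep only $u_1,u_2,u_3,u_4,u_6\in(-1,1)$. We take $a_6=\delta^2$ and
$\sigma_{kj}=\sin(N_{kj}x)$, and replace $\pa_xu_5$ by $\pa_xu_1$ in the equation for $u_6$. With
$F=\frac14(1-\mu^2)u_6^2$, the equation for $u_4$ becomes
\begin{align*}
  \pa_tu_4&=\pa_x^2\mu+F, & u_4&=\mu && \mbox{in case (iii)},\\
  \pa_tu_4&=\pa_x^2\mu, & u_4&=\mu-F && \mbox{in case (iv)},
\end{align*}
with $u_4^0=0$. In both cases, the second relation defines a smooth function $\mu(u_4,u_6)$ from $[-1,1]^2$
onto $[-1,1]$. Weak solutions are required to have $\mu$, instead of $u_4$, in $L^2(0,T;H^1(\Omega))$. In the
definition of $a_3$, we replace the argument of $\vartheta$ by $\mu/\kappa_k'$, where $\kappa_k'>0$ is
specified below, and we adjust $\lambda_k'$ accordingly.

{\em Verification of the hypotheses.}
In case (iii), let $h=\sum_i\eta(u_i)$. Then H3 holds since $F\eta'(\mu)$ is bounded. In case (iv), we replace
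$\eta(u_4)+\eta(u_6)$ by a primitive $h_0\ge0$ of the closed form
$$
  \eta'(\mu)\,du_4+\big(\eta'(u_6)+\tfrac12\mu u_6\big)du_6.
$$
With $z_\mu=D\mu\,z$, its Hessian is given by
$$
  z^\top D^2h_0\,z=\big(1+\tfrac12\mu u_6^2\big)\eta''(\mu)z_\mu^2+\big(\eta''(u_6)+\tfrac12\mu\big)z_6^2.
$$
This is positive definite, and $Dh_0$ maps $(-1,1)^2$ bijectively onto $\R^2$. The contribution of $u_4$ and
$u_6$ to $G_u(z)$ is
$$
  \eta''(\mu)z_\mu^2+\Big(\big(\eta''(u_6)+\tfrac12\mu\big)z_6+\tfrac12u_6z_\mu\Big)
  \big(\delta^2z_6+(1-u_6^2)bz_1\big).
$$
In case (iii), it is the same expression without the two terms containing the factor $\frac12$. Since
$\delta\le\frac12$ and $|b|\le\delta/64$, we obtain in both cases
$$
  G_u(z)\ge c\,(z_1^2+z_2^2+z_3^2+z_\mu^2+\delta^2z_6^2).
$$
This gives H2$^*$. As $\delta$ is a smooth function of $(u_1,u_2,u_3)$, it also shows that $u_1$, $u_2$, $u_3$,
$\mu$, and $\delta u_6$ are controlled.

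We take the common level sets of these five functions as cells. Where $\delta>0$, the cells are points, and (c)
holds as in Step 1 of Section \ref{sec.thm2}. Where $\delta=0$, they are segments in case (iii) and parabolic
arcs in case (iv). On such a cell, $a_3$ has a constant value $\bar a_3$. The flux of $u_6$ is bounded by
$C\delta G_u(z)^{1/2}$, so (c) holds with $\Phi=(u_1,u_2,\bar a_3u_3,\mu,0)$. Thus only (b) is violated in case
(iii), and only (a) in case (iv).

{\em Nonexistence.}
For $t\le T$, we have
\begin{equation}\label{5.mu}
  \|\mu\|_{L^2(\Omega_t)}\le\|F\|_{L^2(\Omega_t)}.
\end{equation}
In case (iii), this follows from Duhamel's formula. In case (iv), $u_4$ has mean zero, and the test function
$(-\pa_x^2)^{-1}u_4$ gives $\int_{\Omega_t}\mu(\mu-F)\,dxds\le0$. In particular, $\mu=0$ as long as $u_6=0$, so
Step 4 remains valid.

Let $s_k>0$. Then \eqref{5.osc} holds as before. Let $t_k'$ be the final time and $x_k$ the left endpoint of
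$Q_k^0$. We have $F\ge\frac14u_6^2-\frac14\mu^2$ and $F^2\le F$. Together with \eqref{5.osc} and \eqref{5.mu},
this gives
$$
  \int_{\Omega_{t_k'}}F\,dxdt\ge\frac{\kappa_k}8.
$$
Up to time $t_k$, the flux of $u_6$ vanishes for $x\notin[x_k,\frac\pi2]$, and hence so do $u_6$ and $F$. For
$(x,t)\in E_k$, Duhamel's formula therefore reads
$$
  \mu(x,t)=\int_0^t\int_{x_k}^{\pi/2}K_1(x,x',t-t')F(x',t')dx'dt'.
$$
Here, $K_1(x,x',t)=\Gamma(x'-x,t)+\Gamma(x'+x,t)$ in case (iii), and $K_1$ is the time derivative of this sum in
case (iv). Writing $\Gamma$ as a sum of Gaussians, we see that $\pa_t\Gamma(x,t)>0$ if $\dist(x,2\pi\Z)^2>2t$.
By \eqref{5.box}, $K_1$ is thus positive on the domain of integration in both cases. For $t'\le t_k'$, it is
bounded from below by a constant $c_k>0$ which depends only on the rectangles. With $\kappa_k'=c_k\kappa_k/8$,
we obtain $\mu\ge\kappa_k'$ on $E_k$, and hence $e_k=0$. Step 6 completes the proof of Theorem \ref{thm.non}.
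\qed


\section{Further results and open problems}\label{sec.open}

\begin{enumerate}[(i)]
\item {\em Smooth and positive definite systems.}
Add to \eqref{5.sys} a species $\rho\in(0,2)$ with $\pa_t\rho=\pa_x^2\rho$ and entropy $\eta(\rho-1)$, and add
$\rho$ to the diffusivities of $u_6$ and $u_7$. The mobility is then smooth, symmetric, and positive definite in
$D$. For $\rho^0=0$, the system reduces to \eqref{5.sys}. So existence also fails in this class if initial data
in $\oD$ are allowed. We do not know whether it can fail in this class when $f=0$ and the data take values in $D$.

\item {\em Few species.}
Our counterexamples have five to eight components, and we have not tried to minimize this number. For two
species, Corollary \ref{cor} (iii) leaves open the case in which the mobility vanishes on both edges near a
vertex. The degenerate set then has a nonconvex component.

\item {\em Systems outside H4.}
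Although no part of H4 can be deleted, H4 is not necessary for existence. For instance, the fluxes of the
one-dimensional system solved in \cite{Elb26} depend on a variable which is not controlled. It would be
interesting to find a general condition which includes such systems and which identifies all fluxes in the
partially interacting models of \cite{HoBu22}.

\item {\em Nonlinear reactions.}
Condition (b) corresponds to the linearity assumption on $f$ in \cite[Remark 8]{Jue15}. By Theorem \ref{thm.non}
(iii), it cannot be dropped in general, even for polynomial reactions. We have not decided whether it can be
dropped for the particular model \eqref{2.vf}.
\end{enumerate}


\begin{appendix}
\section{A compactness lemma for convex cells}\label{sec.comp}

We fix an admissible partition. The set $\cA$ is closed under composition with $C^1$ functions of finitely many
variables. In particular, it is an algebra.

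\begin{lemma}\label{lem.cut}
Let $Z$ be a cell and $U\supset Z$ an open set. Then there is $\chi\in\cA$ with $0\le\chi\le1$, $\chi=1$ near $Z$,
and support in $U$. In particular, $\{\chi>0\}$ is an open union of cells between $Z$ and $U$.
\end{lemma}

\begin{proof}
Each point of the compact set $\oD\setminus U$ is separated from $Z$ by a function in $\cA$. Hence there are
$\psi_1,\ldots,\psi_l\in\cA$ vanishing on $Z$ and $s>0$ such that $\omega=\sum_j\psi_j^2\ge2s$ on
$\oD\setminus U$. Take $\chi=\vartheta(\omega/s)$.
\end{proof}

The next result takes the place of the Aubin--Lions lemmas in \cite{Jue15,ZaJu17}.

\begin{lemma}\label{lem.comp}
Let H1 and conditions {\rm (a)} and {\rm (b)} of H4 hold, with $f\in C^0(\oD;\R^n)$. Let $u_k:\Omega_T\to\oD$
converge to $u$ in $L^2(0,T;H^1(\Omega)')$. Suppose that $(h(u_k))$ is bounded in $L^1(\Omega_T)$ and that
$(\psi(u_k))$ is bounded in $L^2(0,T;H^1(\Omega))$ for every $\psi\in\cA$. Then $f(u_k)\rightharpoonup f(u)$
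weakly in $L^2(\Omega_T)$, and $\chi(u_k)\to\chi(u)$ strongly in $L^2(\Omega_T)$ for every $\chi\in C^0(\oD)$
which is constant on cells.
\end{lemma}

\begin{proof}
It suffices to prove the claim along a subsequence which generates a Young measure $(\nu_{x,t})$ on $\oD$
\cite{Tar79}. Its barycenter is $u(x,t)$. Since $h$ is nonnegative and lower semicontinuous,
$\int h\,d\nu_{x,t}<\infty$ for a.e.\ $(x,t)$.

For $\psi\in\cA$ and $\phi\in C_c^\infty(\Omega_T)$, the product $\phi\psi(u_k)$ is bounded in
$L^2(0,T;H^1(\Omega))$. Therefore, $\int_{\Omega_T}(u_k-u)\phi\psi(u_k)\,dxdt\to0$, which means that
\begin{equation}\label{a.bary}
  \int_{\oD}(\lambda-u(x,t))\,\psi(\lambda)\,d\nu_{x,t}(\lambda)=0\quad\mbox{for a.e. }(x,t).
\end{equation}
As $\cA$ is separable in the maximum norm, the exceptional set can be chosen independently of $\psi$.

Fix $(x,t)$ outside the exceptional sets. Let $\lambda_0$ be a point in the support of $\nu_{x,t}$ with
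$h(\lambda_0)<\infty$, and let $Z$ be its cell. Suppose that $u(x,t)\notin Z$. Since $Z$ is compact and convex,
there is $\xi\in\R^n$ such that $\xi\cdot(\lambda-u(x,t))>0$ for all $\lambda$ in an open set $U\supset Z$. Let
$\psi$ be the function given by Lemma \ref{lem.cut}. Then $\xi\cdot(\lambda-u(x,t))\psi(\lambda)$ is nonnegative
on $\oD$ and positive near $\lambda_0$, which contradicts \eqref{a.bary}.

Thus $\nu_{x,t}$ is concentrated on the cell of $u(x,t)$, and $h\not\equiv\infty$ on this cell. By (b),
$\int f\,d\nu_{x,t}=f(u(x,t))$. Moreover, $\int|\chi-\chi(u(x,t))|^2d\nu_{x,t}=0$ if $\chi$ is constant on cells.
These two identities give the asserted convergences.
\end{proof}
\end{appendix}


\end{document}
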